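# A SHORT PROOF OF THE GLOBEVNIK–KALAJ THEOREM ON CLUSTER SETS OF FINITE LINEAR MEASURE

Claude

*Autonomous unpublished manuscript*

**Abstract** Globevnik and Kalaj showed that a holomorphic function on the unit disc has its derivative in $H^1$ when its cluster set has finite linear measure and divides the plane into finitely many components. We deduce this from a covering by discs and one integration by parts in the Bergman reproducing formula. The argument also gives an explicit bound for the norm of the derivative.

## 1. Introduction and the result

Write $\Delta$ for the open unit disc and $dA$ for area measure. For a holomorphic function $f$ on $\Delta$, the *cluster set* $C(f)$ consists of the finite limits of sequences $f(z_k)$ with $|z_k|\to1$. It is a closed subset of $\mathbb C$. The *linear measure* $\Lambda(E)$ of $E\subset\mathbb C$ is the limit, as $\varepsilon\to0$, of the infimum of $\sum_j\operatorname{diam}D_j$ over the countable coverings of $E$ by discs $D_j$ of diameter less than $\varepsilon$. We are concerned with the condition $f'\in H^1$, which means that
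$$\sup_{0<r<1}\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta<\infty .$$

For injective $f$ the cluster set is the boundary of the image, and there is a classical criterion.

**Theorem 1.1** [P2, p. 320] *A conformal map of $\Delta$ onto a domain $D$ has its derivative in $H^1$ exactly when $\Lambda(bD)$ is finite.*

Without injectivity, H. Alexander and Ch. Pommerenke obtained continuity up to the boundary.

**Theorem 1.2** [A, P1] *Every holomorphic function $f$ on $\Delta$ with $\Lambda(C(f))<\infty$ has a continuous extension to $\overline\Delta$.*

An example of D. Gnuschke-Hauschild [G-H, p. 592] shows that $f'$ may then still fail to be in $H^1$. J. Globevnik and D. Kalaj [GK, Theorem 1.4] proved that this cannot happen if $C(f)$ has only finitely many complementary components. We give a new proof of their theorem, and add the estimate (1.1).

**Theorem 1.3** *Suppose that $f$ is holomorphic on $\Delta$, that $\Lambda(C(f))<\infty$, and that the number of components of $\mathbb C\setminus C(f)$ is finite. Then $f'\in H^1$. More precisely, there is an integer $N$ such that $f$ takes each value outside $C(f)$ at most $N$ times, counting multiplicities, and for any such $N$*
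$$\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta\le \pi N\Lambda(C(f))\qquad(0<r<1).\tag{1.1}$$

The only earlier proof that we know is the one in [GK]. It starts from Theorem 1.2 and, following [G-H], cuts $\Delta$ along $f^{-1}(C(f))$. Theorems on locally connected continua give continuous extensions of the Riemann maps of the pieces, and a quantitative form of Theorem 1.1 is applied to the image of each piece. A study of how the pieces meet $b\Delta$, and in which order, then shows that $f$ has bounded variation on $b\Delta$.

The proof below uses neither Theorem 1.1 nor Theorem 1.2, and it involves no Riemann maps or boundary values. We multiply $f'$ by $\chi\circ f$, where $\chi$ vanishes near $C(f)$. The product has compact support in $\Delta$, and the $L^1$ norm of its $\bar\partial$-derivative is controlled by $N\Lambda(C(f))$. An integration by parts turns this into an $H^1$ bound for the Bergman projection of the product, which is close to $f'$.

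The individual tools are standard. Counting preimages over the components of $\mathbb C\setminus C(f)$ also underlies the decomposition used in [G-H] and [GK]. Discarding a set of finite linear measure by covering it with discs goes back to Painlevé (see [Ga]). The smooth version with a product of cutoff functions is familiar from geometric measure theory (see, for instance, [Z, Appendix A]). Related bounds for integral means of Bergman projections were obtained by Ferguson [F], who integrates by parts in the angular variable.

## 2. Proof of Theorem 1.3, Part 1

We may assume that $f$ is nonconstant. The definition of $C(f)$ gives at once:
$$\text{if }S\subset\mathbb C\setminus C(f)\text{ is compact, then }f^{-1}(S)\text{ is a compact subset of }\Delta.\tag{2.1}$$

We first check that $f$ is bounded, so that $C(f)$ is compact. The set $\{|w|:w\in C(f)\}$ has length at most $\Lambda(C(f))$, so there are arbitrarily large $R$ for which the circle $|w|=R$ misses $C(f)$. For such an $R$, (2.1) gives an annulus $\rho<|z|<1$ on which either $|f|<R$ throughout or $|f|>R$ throughout. If the first case occurs for some $R$, then $f$ is bounded. Otherwise $|f(z)|\to\infty$ as $|z|\to1$, and there is a polynomial $p\not\equiv0$ with the same zeros and multiplicities as $f$. Then $p/f$ is holomorphic on $\Delta$ and tends to $0$ at $b\Delta$, contrary to the maximum principle.

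Let $n(w)$ be the number of zeros of $f-w$ in $\Delta$, counted with multiplicity. If $S$ is a closed disc missing $C(f)$, then by (2.1) there is a $\rho<1$ with $f^{-1}(S)\subset\{|z|<\rho\}$. Thus
$$n(w)=\frac1{2\pi i}\int_{|z|=\rho}\frac{f'(z)}{f(z)-w}\,dz\qquad(w\in S).$$
Hence $n$ is finite and constant on each component of $\mathbb C\setminus C(f)$. There are finitely many components, so $n\le N$ on $\mathbb C\setminus C(f)$ for some integer $N$.

The set $C(f)$ has area zero, since its linear measure is finite. The Jacobian of $f$ is $|f'|^2$, so for every Borel function $g\ge0$ the change of variables formula gives
$$\int_\Delta (g\circ f)\,|f'|^2\,dA=\int_{\mathbb C}g\,n\,dA\le N\int_{\mathbb C}g\,dA.\tag{2.2}$$
Taking for $g$ the characteristic function of a disc containing $f(\Delta)$, we see that $f'\in L^2(\Delta)$.

## 3. Two estimates

We write $\bar\partial=\frac12(\partial_x+i\partial_y)$.

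**Proposition 3.1** *Let $K\subset\mathbb C$ be compact with $\Lambda(K)<\infty$, and let $0<\varepsilon<1$. There is a smooth function $\chi_\varepsilon\colon\mathbb C\to[0,1]$ which vanishes near $K$ and satisfies*
$$\int_{\mathbb C}|\bar\partial\chi_\varepsilon|\,dA\le\frac\pi2(1+\varepsilon)(\Lambda(K)+\varepsilon),\qquad \int_{\mathbb C}(1-\chi_\varepsilon)\,dA\le2\pi\varepsilon(\Lambda(K)+\varepsilon).$$

**Proof.** By the definition of $\Lambda$ and compactness, $K$ is covered by finitely many open discs $|w-a_j|<r_j$ with $r_j<\varepsilon$ and $\sum_j2r_j\le\Lambda(K)+\varepsilon$. Choose a smooth nondecreasing function $h$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+\varepsilon,\infty)$, and put
$$\eta_j(w)=h\Big(\frac{|w-a_j|}{r_j}\Big),\qquad\chi_\varepsilon=\prod_j\eta_j .$$
Then $\chi_\varepsilon$ vanishes on the covering discs, and $|\bar\partial\chi_\varepsilon|\le\sum_j|\bar\partial\eta_j|$. In polar coordinates,
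$$\int_{\mathbb C}|\bar\partial\eta_j|\,dA=\pi r_j\int_1^{1+\varepsilon}t\,h'(t)\,dt\le\pi(1+\varepsilon)r_j ,$$
and summing over $j$ gives the first inequality. The second holds because $\chi_\varepsilon=1$ outside the discs $|w-a_j|<2r_j$, whose total area is at most $4\pi\varepsilon\sum_jr_j$. ∎

The *Bergman projection* of $\varphi\in L^2(\Delta)$ is
$$B\varphi(\zeta)=\frac1\pi\int_\Delta\frac{\varphi(z)}{(1-\zeta\bar z)^2}\,dA(z)\qquad(\zeta\in\Delta).$$
Recall that $B\varphi=\varphi$ if $\varphi\in L^2(\Delta)$ is holomorphic. Indeed, the kernel equals $\sum_{m\ge0}(m+1)\zeta^m\bar z^m$, and $\frac{m+1}{\pi}\int_\Delta\varphi\,\bar z^m\,dA$ is the $m$-th Taylor coefficient of $\varphi$.

**Proposition 3.2** *If $\varphi$ is smooth with compact support in $\Delta$, then*
$$r\int_0^{2\pi}|B\varphi(re^{i\theta})|\,d\theta\le2\int_\Delta|\bar\partial\varphi|\,dA\qquad(0<r<1).$$

**Proof.** For $z,\zeta\in\Delta$ consider the Poisson kernel
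$$P(z,\zeta)=\frac1{1-\zeta\bar z}+\frac1{1-\bar\zeta z}-1=\frac{1-|\zeta z|^2}{|1-\zeta\bar z|^2}.$$
It is positive, and $\int_0^{2\pi}P(z,re^{i\theta})\,d\theta=2\pi$. The second summand is holomorphic in $z$, so $\partial P/\partial\bar z=\zeta/(1-\zeta\bar z)^2$. Integration by parts therefore gives
$$\pi\zeta\,B\varphi(\zeta)=\int_\Delta\varphi\,\frac{\partial P}{\partial\bar z}\,dA(z)=-\int_\Delta P(z,\zeta)\,\bar\partial\varphi(z)\,dA(z).$$
Put $\zeta=re^{i\theta}$, take absolute values, integrate in $\theta$ and apply Fubini's theorem. ∎

## 4. Proof of Theorem 1.3, Part 2

Take $\chi_\varepsilon$ from Proposition 3.1 with $K=C(f)$, and set
$$\varphi_\varepsilon=(\chi_\varepsilon\circ f)\,f' .$$
By (2.1), applied to the compact set $\overline{f(\Delta)}\cap\operatorname{supp}\chi_\varepsilon$, this smooth function has compact support in $\Delta$. Since $f$ is holomorphic, the chain rule gives
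$$\bar\partial\varphi_\varepsilon=\big((\bar\partial\chi_\varepsilon)\circ f\big)\,|f'|^2 .$$
Fix $r$ with $0<r<1$. Proposition 3.2, (2.2) and Proposition 3.1 yield
$$r\int_0^{2\pi}|B\varphi_\varepsilon(re^{i\theta})|\,d\theta\le2N\int_{\mathbb C}|\bar\partial\chi_\varepsilon|\,dA\le\pi N(1+\varepsilon)\big(\Lambda(C(f))+\varepsilon\big).\tag{4.1}$$
Using (2.2) and Proposition 3.1 once more, we get
$$\int_\Delta|f'-\varphi_\varepsilon|^2\,dA\le N\int_{\mathbb C}(1-\chi_\varepsilon)^2\,dA\longrightarrow0\qquad(\varepsilon\to0).$$
For $|\zeta|=r$ the kernel $(1-\zeta\bar z)^{-2}$ is bounded in modulus by $(1-r)^{-2}$. Hence $B\varphi_\varepsilon\to Bf'=f'$ uniformly on the circle $|\zeta|=r$. Letting $\varepsilon\to0$ in (4.1) gives
$$r\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta\le\pi N\Lambda(C(f)).$$
The integral on the left is a nondecreasing function of $r$, so (1.1) follows on letting $r\to1$. This proves Theorem 1.3. ∎

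**Remark.** The hypothesis on the number of components was used only to bound $n$ on $\mathbb C\setminus C(f)$. Thus (1.1) holds whenever $\Lambda(C(f))<\infty$ and $f$ takes each value outside $C(f)$ at most $N$ times, even if there are infinitely many components. The case $N=1$ includes the implication from $\Lambda(bD)<\infty$ to $f'\in H^1$ in Theorem 1.1.
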